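# Large Marginal Deformations at Infinite Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Siegel gauge solution of cubic open bosonic string field theory describing a Wilson line exists without level truncation. Its expansion in the massless field has a nonzero radius of convergence, its effective potential is exactly flat, and the conformal field theory parameter is an analytic function of the massless field. The proof rests on an exponential bound for the off-shell tree vertices of all orders. Convergence restricts only the Lorentz square of the massless field. Siegel gauge therefore contains every Wilson line, however large, if a constant timelike component, which is pure gauge, is allowed. With a smooth cutoff on the level, which retains all the fields, we also prove that the radius of convergence is finite for almost every value of the cutoff. We do not prove that it stays finite when the cutoff is removed.

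## 1 Introduction and Summary

Much of what is known about the vacua of cubic open string field theory (SFT) [1] comes from level truncation in Siegel gauge. Sen and Zwiebach [2] applied this method to a Wilson line. They fixed the massless field $a_s$ and solved for the other fields up to level four. The effective potential on the resulting marginal branch, or $M$-branch, became flatter with the level, but the branch ended at $a_s\simeq0.33$. They asked how $a_s$ is related to the parameter $a_c$ of the boundary conformal field theory (CFT), and whether the solutions reach the whole moduli space.

Later work took two routes. In Siegel gauge, low orders of the effective action were computed numerically [3], and level truncation was carried much further [4,5]. The level 18 data of Kudrna and Maccaferri [5] indicate that $a_s$ reaches a maximum of about $0.28$ at finite $a_c$ and then decreases, as in Zwiebach's toy model [6]. The full equations of motion could not be confirmed at large $a_c$. Outside Siegel gauge there are analytic solutions [7–11], and Maccaferri and Schnabl [10] found a maximum of $a_s$ for one of them. For another, the relation between the parameters is known to fifth order [12].

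Neither route shows that the branch found in [2] exists at infinite level. One can write it as a formal sum of tree diagrams, but to our knowledge this sum has not been shown to converge for any $a_s\neq0$. Here we prove that it does. With $r_0=1/6000$, our results are the following.

1. For $|a_s|\le r_0$ the series for the entire string field converges absolutely. It does so uniformly in a smooth cutoff on the level, and the cutoff can be removed.
2. The limit has exactly vanishing effective potential. It also satisfies the equations of motion omitted by gauge fixing.
3. The CFT parameter $a_c$ is an analytic function of $a_s$ on the same disc.
4. For a real massless field $a_\mu$, the solution exists whenever $|a_\mu a^\mu|\le r_0^2$. This gives a Siegel gauge solution for every Wilson line, and for the lump on a circle of unit radius.
5. For almost every nonzero value of the cutoff the radius of convergence is finite, although infinitely many fields are present.

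The number $r_0$ is a crude lower bound, far below the numerical value $0.28$. Result 4 uses a constant timelike gauge field, a device due to Erler and Maccaferri [11]. That $a_s=a_c$ for currents with regular operator product is noted in [10].

The main new ingredient is a bound $C^n$ on the $n$-string vertex of the theory with stubs, in a positive definite norm. That theory is developed in [13], where a Banach space formulation was suggested, and its convergence was studied for scalar models in [14]. To control the oscillators we combine conservation laws [15] with the area argument behind Grunsky's inequality [16], which we extend to ghosts on surfaces with $b_0$ insertions. To control the moduli we use the relation between tachyon vertices, mapping radii and area, exploited for closed strings in [17].

We take two facts from the standard formalism [18]. First, a tree diagram is an integral over strip lengths of a correlator with one $b_0$ on each internal strip, and on the states so defined $Q$ is a derivation and $*$ is associative. Second, the planar trees with a given ordering of legs produce each disc with marked boundary points at most once.

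Section 2 proves results 1 and 5, section 3 proves flatness, and section 4 treats $a_c$. Section 5 constructs the large deformations, and section 6 lists what remains open. The two estimates on tree diagrams are derived in appendices A and B.

## 2 String Fields for Wilson Lines at Infinite Level

At zero momentum the vertices are the same for every flat D-brane and every compactification radius. We therefore use the $O(1,25)$ covariant notation of the D25-brane. The level is $\ell=L_0+1$, and $P$ projects on level one.

Let $\mathcal H$ be the space of ghost number one states built on $c_1|0\rangle$ with the oscillators
$$\alpha^\mu_{-m}/\sqrt m,\qquad b_{-m}/\sqrt m,\qquad \sqrt m\,c_{-m},\qquad m\ge1. \tag{2.1}$$
We make $\mathcal H$ a Hilbert space by treating all of these, including the timelike ones, as unit creation operators of positive norm. The pairing $\langle\,\cdot\,,c_0\,\cdot\,\rangle$ is a signed permutation of the resulting basis, so it identifies $\mathcal H$ isometrically with its dual. We write $|a|$ for the Euclidean length of $a_\mu$ and $a^2$ for its Lorentz square.

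### 2.1 A smooth cutoff and its lowest level limit

We damp the levels above $1/\epsilon$ by using the potential
$$\mathcal V_\epsilon=\tfrac12\langle\Psi,c_0L_0e^{\epsilon L_0}\Psi\rangle+\tfrac13\langle\Psi,\Psi*\Psi\rangle .\tag{2.2}$$
At $\epsilon=0$ this is the full Siegel gauge potential. Fix the massless field $\Psi_1=a_\mu\alpha^\mu_{-1}c_1|0\rangle$. The equations for all other fields are
$$\Psi=\Psi_1-\Delta_\epsilon(\Psi*\Psi),\qquad \Delta_\epsilon=b_0\,e^{-\epsilon L_0}\,\frac{1-P}{L_0}.\tag{2.3}$$
Iteration gives a unique formal series $\Psi=\sum_n\Psi_n$, with $\Psi_n$ of degree $n$ in $a$. This series is the $M$-branch.

Put $\lambda=e^{-\epsilon}$, $\Psi=\lambda\widehat\Psi$ and $a=\lambda\hat a$. Then $\widehat\Psi$ obeys (2.3) with propagator $b_0\lambda^\ell(1-P)/L_0$. At $\lambda=0$ only the tachyon propagates, and
$$\hat t=K^3\hat t^{\,2}+K\hat a^2,\qquad K=3\sqrt3/4.\tag{2.4}$$
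This is the level (1,2) equation of [2]. Its series solution has radius of convergence $1/(2K^2)=8/27$. The cutoff thus interpolates between the lowest level approximation and the exact theory.

### 2.2 Bounds on the tree diagrams

Consider a planar trivalent tree with legs $0,1,\dots,n$ and internal strips of lengths $t_e>0$. Its correlator is a multilinear form $\Omega$ on Siegel gauge states. Let $J$ be the value of $\Omega$ when every leg carries $c_1|0\rangle$.

Appendix A shows that for $0<q_i<1$,
$$\big\|\Omega(q_0^{L_0}\,\cdot\,,\dots,q_n^{L_0}\,\cdot\,)\big\|\le|J|\prod_{i=0}^nA(q_i),\qquad A(q)=\frac1q\prod_{m\ge1}(1-q^{4m})^{-7}.\tag{2.5}$$
The norm is that of $\mathcal H^{\otimes(n+1)}$. In particular the cubic vertex with stubs is normalizable. For $\epsilon>0$, the sums over levels in each diagram therefore converge absolutely.

Appendix B shows that, with $\Lambda=\log4$,
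$$\sum_{\rm trees}\int_{(0,\Lambda]^{n-2}}|J|\,\prod_e dt_e\ \le\ 13.1\times570^{\,n-2}.\tag{2.6}$$

### 2.3 Summing the series

For $0\le\epsilon\le\Lambda$ we split the propagator as
$$\Delta_\epsilon=b_0\int_\epsilon^\Lambda e^{-tL_0}dt+2^{-L_0}G_\epsilon\,2^{-L_0}b_0,\qquad G_\epsilon=\frac{1-P}{L_0}-(\Lambda-\epsilon)P.\tag{2.7}$$
This holds on every eigenspace of $L_0$, including that of the tachyon, and involves no divergent integral. Since $L_0$ has integer spectrum, $\|G_\epsilon\|\le\Lambda$.

Define $W_n(\phi_1,\dots,\phi_n)$ as follows. Sum the planar binary trees with inputs $2^{-L_0}\phi_i$, placing minus the first term of (2.7) on each internal line, and act on the output with $2^{-L_0}b_0$. Since $A(1/2)<3.25$, equations (2.5) and (2.6) give
$$\|W_n\|\le13.1\times570^{\,n-2}\times3.25^{\,n+1}\le450\times1900^{\,n-2},\tag{2.8}$$
independently of $\epsilon$.

Now set
$$\sigma=2^{-L_0}b_0(\Psi*\Psi),\qquad\phi=\Psi_1-G_\epsilon\sigma .$$
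Equation (2.3) becomes $\Psi=2^{-L_0}\phi-b_0\int_\epsilon^\Lambda e^{-tL_0}dt\,(\Psi*\Psi)$. Iterating it gives
$$\sigma=\sum_{n\ge2}W_n(\phi,\dots,\phi),\qquad \phi=\Psi_1-G_\epsilon\sum_{n\ge2}W_n(\phi,\dots,\phi).\tag{2.9}$$
Since $450\Lambda<650$, the series for $\phi$ is majorized term by term by the series solution of
$$y=|a|+\frac{650\,y^2}{1-1900\,y}.\tag{2.10}$$
For $|a|\le r_0$ and $y=1/4000$, the right side is less than $2.45\times10^{-4}$, and hence less than $y$. Iteration from $y=0$ is monotone and so stays below $1/4000$. Therefore
$$\sum_n\|\phi_n\|\le\frac1{4000}\qquad\text{for }|a|\le r_0,\quad0\le\epsilon\le\Lambda.\tag{2.11}$$

Replacing the stub $2^{-L_0}$ on the output leg by $e^{-sL_0}$ changes (2.8) only by the factor $A(e^{-s})/A(1/2)$. Equation (2.3) then gives
$$\sum_n\|e^{-sL_0}\Psi_n\|<\infty\qquad\text{for every }s>0,\tag{2.12}$$
with a majorant independent of $\epsilon$. By dominated convergence in (2.6), each $W_n$ is norm continuous at $\epsilon=0$. So $e^{-sL_0}\Psi$ and $\sigma$ tend to their $\epsilon=0$ values in norm, uniformly for $|a|\le r_0$. This proves result 1.

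At $\epsilon=0$ the product can be recovered from the Fock coefficients of $\Psi$ alone. We have $e^{-sL_0}\Psi=\Psi_1-\Delta_s(\Psi*\Psi)$. Damping both factors in $\Psi*\Psi$ therefore replaces $\Delta_0$ by $\Delta_s$ on at most two lines of each diagram, and the same majorant applies. For every Siegel gauge Fock state $\chi$ it follows that
$$\langle\chi,\Psi*\Psi\rangle=\lim_{s\to0}\langle\chi,\,e^{-sL_0}\Psi*e^{-sL_0}\Psi\rangle .\tag{2.13}$$
Thus $\Psi$ solves the infinite system of quadratic equations truncated in [2], with the sums over levels taken in Abel's sense.

### 2.4 Finite radius with infinitely many fields

Take $a$ along a spatial direction, and expand the rescaled tachyon of section 2.1 as $\hat t=\sum_n\hat t_n(\lambda)\hat a^n$. We allow $\lambda$ to be complex.

For $|\lambda|\le q^2<1$, write $\lambda^\ell=q^\ell(\lambda/q^2)^\ell q^\ell$ on every line. Each cubic vertex is then bounded by (2.5), and there are at most $4^n$ trees. Hence $\hat t_n$ is holomorphic in the unit disc, and $|\hat t_n|\le C(q)^n$.

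The functions $n^{-1}\log|\hat t_n(\lambda)|$ are therefore subharmonic and locally uniformly bounded above. Let $\omega(\lambda)$ be their upper limit. We use two results of potential theory [19]:

- Such an upper limit agrees, outside a polar set, with a subharmonic function $\omega^*\ge\omega$.
- A subharmonic function that is not identically $-\infty$ takes that value only on a polar set.

By (2.4), $\omega^*(0)\ge\omega(0)=\log(27/8)$. So $\omega$ is finite outside a polar set. A polar set meets the real axis in a set of measure zero. The radius of convergence in $a_s$ is $\lambda e^{-\omega(\lambda)}$, which is thus finite for almost every $\epsilon>0$. This proves result 5.

## 3 Flatness of the Effective Potential

We now set $\epsilon=0$ and claim that $E=Q\Psi+\Psi*\Psi$ vanishes to every order in $a$. Formal Wilson line solutions are known in other gauges, where they are built from gauge parameters linear in, or exponentiating, $X$ [7,9]. We adapt that idea to Siegel gauge, because the construction will also identify $a_c$.

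Equation (2.3) says that $b_0(1-P)E=0$. Suppose that $E\ne0$, and let $E_n$ be its lowest term. The identity $QE=E*\Psi-\Psi*E$ gives $QE_n=0$. Using $\{Q,b_0\}=L_0$ we obtain $E_n=PE_n$.

At level one and ghost number two the only states are $\alpha^\mu_{-1}c_0c_1|0\rangle$ and $c_{-1}c_1|0\rangle$. The latter is detected by pairing with $c_0|0\rangle$. That test state is odd under twist combined with $X\to-X$, whereas $\Psi$ and the action are even [2]. Hence
$$E_n=v_\mu\,\alpha^\mu_{-1}c_0c_1|0\rangle .\tag{3.1}$$

To show that $v=0$, consider strings stretched between the deformed brane and an undeformed copy. Their kinetic operator is $\mathcal D=Q+\Psi*$, and $\mathcal D^2=E*$. Let $k$ be the eigenvalue of $\alpha_0$, so that $L_0=\frac12k^2+\ell-1$. We identify the spaces of different $k$ through the oscillator basis. For small $k$, define the ghost number zero state
$$U=|k\rangle-b_0\frac{1-P}{L_0}(\Psi*U),\qquad R=\mathcal DU .\tag{3.2}$$
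Then $b_0(1-P)R=0$. The level one part of $R$ is a combination of $c_0|k\rangle$ and $\alpha^\mu_{-1}c_1|k\rangle$. The coefficient of the second state is $k_\mu+a_\mu$ plus terms of higher degree in $k$ and $a$. There is therefore a unique formal series
$$k=-a_c(a)=-a+\cdots\tag{3.3}$$
for which this coefficient vanishes. We substitute it and expand in $a$.

Let $R_m$ be the lowest term of $R$, and suppose that $m<n$. The equation $\mathcal DR=E*U$ gives $QR_m=0$ at zero momentum. As before, $R_m=PR_m$, so $R_m$ is proportional to $c_0|0\rangle$. This is impossible, because $Qc_0|0\rangle\ne0$. Thus $R=O(a^n)$, and
$$QR_n=E_n*|0\rangle .\tag{3.4}$$
Pair this with the $Q$-closed state $\alpha^\mu_{-1}c_1|0\rangle$. The left side gives zero. The right side is the two-point function of two weight zero primaries, and gives $\pm v^\mu$. So $v=0$, and therefore $E=0$. With $E=0$ the argument about $R_m$ applies for every $m$, so $\mathcal DU=0$ as well.

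Since $Q$ preserves the level, (2.12) shows that $\sum_nQ\Psi_n$ converges against every Fock state. The same is then true of $\sum_n(\Psi*\Psi)_n$. With the product summed order by order, the full equation $Q\Psi+\Psi*\Psi=0$ holds for $|a|\le r_0$.

For $\epsilon>0$, the gradient of the effective potential $\mathcal V_\epsilon(\Psi(a))$ is $P\sigma$. It converges uniformly to its value at $\epsilon=0$, which we have just shown to vanish. Hence
$$\lim_{\epsilon\to0}\ \sup_{|a|\le r_0}\big|\mathcal V_\epsilon(\Psi(a))\big|=0 .\tag{3.5}$$
This proves result 2.

## 4 The CFT Parameter as a Function of the SFT Parameter

Because $\mathcal DU=0$, the map $\chi\mapsto U*\chi$ intertwines $Q$ and $\mathcal D$. It shifts the momentum by $-a_c$, and at zeroth order it is the identity on cohomology. Stretched strings thus obey the usual mass shell conditions with $k$ replaced by $k+a_c$.

This is the effect of a boundary perturbation $a_c\int j$ by a current of unit norm. So (3.3) is the CFT parameter in the normalization of [2], and it is gauge invariant. Lorentz covariance gives
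$$a_c^\mu=F(a^2)\,a^\mu,\qquad F(0)=1.\tag{4.1}$$
We shall show that this series converges by locating the stretched tachyon.

Take $a$ and $k$ along one spatial direction, and put $h=\frac12k^2-1$. Let $P'$ project on level zero. Define $Y$ and the function $\Gamma$ by
$$Y=c_1|k\rangle-b_0\frac{1-P'}{L_0}(\Psi*Y),\qquad P'\mathcal DY=\Gamma(h,a_s)\,c_0c_1|k\rangle .\tag{4.2}$$
Then $\Gamma=h+O(a_s)$.

We first check that, as a formal series, $\Gamma$ vanishes at $k=\sqrt2-a_c$. The state $Z=U*c_1|\sqrt2\rangle$ has this momentum and is $\mathcal D$-closed. If $Z_m$ is its lowest term with $b_0Z_m\ne0$, subtract $\mathcal D(L_0^{-1}b_0Z_m)$. The inverse exists because $b_0Z_m$ has ghost number zero, and hence level at least one. Repeating this step makes $b_0Z=0$.

Now $Z$ obeys the recursion (4.2), up to the normalization of its level zero term. That normalization is $1+O(a_s)$. So $Z$ is an invertible multiple of $Y$, and $\Gamma=0$.

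Next we bound $\Gamma$ for complex $|h|\le\frac12$ and $|a_s|\le r_0$. The propagator in (4.2) splits as in (2.7), with $\epsilon=0$ and with $G_0$ replaced by
$$G'=\frac{1-P'}{L_0}-\frac{4^h-1}{h}P',\qquad\|G'\|\le2 .$$
Let $\mathcal A=\sum_{n\ge2}W_n(\phi,\dots,\phi,\,\cdot\,)$, where the last input carries momentum $k$. The steps leading to (2.9) give
$$\Gamma=h+4^h\big[\mathcal A(1+G'\mathcal A)^{-1}\big]_{00},\tag{4.3}$$
where $00$ denotes the level zero matrix element.

Appendix A shows that (2.8) remains valid with an extra factor $2^{-\operatorname{Re}k^2}\le\frac12$. By (2.11),
$$\|\mathcal A\|\le\frac12\cdot\frac{450/4000}{1-1900/4000}<\frac19 .$$
Thus $\Gamma$ is analytic, and $|\Gamma-h|\le2/7$. By Rouché's theorem it has exactly one zero $h(a_s)$ in $|h|<\frac12$, and this zero is analytic in $a_s$. Its Taylor series must be the unique formal root. Therefore
$$a_c=\sqrt2-\sqrt{2+2h(a_s)}\tag{4.4}$$
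is analytic for $|a_s|\le r_0$. This proves result 3. Since $F(0)=1$, the inverse function $a_s=f(a_c)$ sought in [2] exists and is analytic near the origin.

## 5 Large Wilson Lines and the Lump

The norm on $\mathcal H$ is not Lorentz invariant, but equations (2.3) are. A Lorentz transformation acts on each level by a finite matrix, so it preserves convergence level by level.

Any real vector with $|a^2|\le r_0^2$ can be boosted to one with $|a|\le r_0$. The solution therefore exists, and satisfies the equations of motion, throughout the region
$$-r_0^2\le-(a^0)^2+(a^x)^2\le r_0^2 .\tag{5.1}$$
The boost is only a symmetry of the zero momentum equations. It can be used even when the direction $x$ is compact.

The region (5.1) is unbounded. In particular, for any real $w$ we may take
$$a^0=a^x=w .\tag{5.2}$$
Then (4.1) gives $a_c^\mu=a^\mu$ exactly.

In this case the series terminate at each level. A boost rescales the null vector $a$, so $\Psi_n$ has boost weight $n$ and contains only levels $\ell\ge n$. Every component field is thus a polynomial in $w$. The same is true of $U$.

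Since time is noncompact, the constant $a_c^0$ is pure gauge, as in [11]. The physical content of (5.2) is a Wilson line $a_c^x=w$ of arbitrary size.

On a circle of unit radius, the current $\sqrt2\cos X$ generates the same oscillator algebra and stress tensor as the Wilson line current. Substituting its modes for $\alpha^x_m$ therefore gives another family of solutions. This family covers the whole period of the cosine deformation. At $w=1/(2\sqrt2)$ it describes the D$(p-1)$-brane [20]. This proves result 4.

The critical value of [2] should accordingly be read as a bound on $a_\mu a^\mu$. It limits the accessible Wilson lines only if $a^0$ is held at zero.

## 6 Concluding Remarks

Sen and Zwiebach proposed covering the moduli space with theories formulated around different Wilson lines, each spanning a finite interval. Sections 2–4 show that these intervals have nonzero length at infinite level. Section 5 shows that one theory suffices if a timelike component is admitted.

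Three questions remain open. First, we have not shown that the radius of convergence is finite at $\epsilon=0$. The argument of section 2.4 says nothing about the boundary point $\lambda=1$, and it does not place the singularity on the real axis. The maximum near $a_s=0.28$ is still a numerical result. Second, we removed a smooth cutoff, and convergence of the sharp truncation at level $L$ needs a further argument. Third, we have not treated the superstring.

The bound (2.8) makes no use of marginality. It shows that the zero momentum Siegel gauge potential with stubs is an analytic function on a ball in a Hilbert space, and so it may be useful for other solutions.

## A Norm of a Tree Diagram

Double the surface to a sphere. The strip coordinate $\tau$ defines a quadratic differential $d\tau^2$. It equals $(dw_i/w_i)^2$ in the disjoint unit discs $|w_i|<1$ around the punctures. It has a simple zero at the midpoint of each vertex and at the mirror image of that midpoint. Each internal strip becomes a cylinder with core curve $\gamma_e$.

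We consider two kinds of one-form:

- $\theta=d\zeta$, where $\zeta$ is a rational function with poles only at the punctures.
- $\theta=\psi/d\tau$, where $\psi$ is a quadratic differential with poles only at the punctures. This form is defined up to sign. We require its periods around all punctures and all $\gamma_e$ to vanish.

In both cases write $\theta=\sum_{m\ne0}\theta^{(i)}_mw_i^m\,dw_i/w_i$. We claim that
$$\sum_{i,\,m>0}\frac{|\theta^{(i)}_m|^2}{m}\le\sum_{i,\,m>0}\frac{|\theta^{(i)}_{-m}|^2}{m}.\tag{A.1}$$

Remove the discs $|w_i|<r$, with $r<1$. For the first kind of form, Stokes' theorem on the remaining surface gives
$$0\le\frac i2\int\theta\wedge\bar\theta=\pi\sum_{i,\,m>0}\frac{|\theta^{(i)}_{-m}|^2r^{-2m}-|\theta^{(i)}_m|^2r^{2m}}m .\tag{A.2}$$

For the second kind, cut also along the $\gamma_e$. Each piece is a sphere with three holes and contains two zeros of $d\tau^2$. Its double cover, branched at these zeros, is a sphere with six holes on which $\theta$ is holomorphic. All boundary periods vanish, so $\theta$ is exact on this cover and Stokes' theorem applies.

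The boundary terms do not depend on the constant of integration, again because the periods vanish. Those on the two sides of each $\gamma_e$ therefore cancel, and (A.2) holds in this case too. Letting $r\to1$ gives (A.1).

Every finite set of coefficients $\theta^{(i)}_{-m}$ is realized by a unique form of each kind. For the first kind this is immediate. For the second, prescribing them together with $\theta^{(i)}_0=0$ fixes $\psi$ up to a differential with at most simple poles. Such differentials form a space of dimension $n-2$, equal to the number of curves $\gamma_e$. By (A.1), a differential in this space with vanishing periods is zero. The period conditions therefore have exactly one solution.

So for each kind of form, the map $\theta_{-m}/\sqrt m\mapsto\theta_m/\sqrt m$ is a matrix of operator norm at most one. Call these matrices $N$ and $\widetilde N$.

Now contract the contours of $\oint\zeta\,j^\mu$ and $\oint\psi\,c$. The ghost contour passes through the $b_0$ on strip $e$ freely, because their anticommutator is the period around $\gamma_e$. We obtain the conservation laws
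$$\sum_{i,\,m\ne0}\frac{\theta^{(i)}_m}{m}\,\alpha_m^{\mu(i)}\simeq0,\qquad\sum_{i,\,m\ne0}\theta^{(i)}_m\,c^{(i)}_m\simeq0,\tag{A.3}$$
valid inside $\Omega$.

In the normalization (2.1), these trade every matter creation operator and every $c_{-m}$ for annihilation operators, with coefficients $\pm N$ and $\pm\widetilde N$. Once they have all been removed, ghost number forbids any remaining $b_{-m}$. Hence $\Omega$ is $J$ times the Gaussian with these matrices.

A stub is $q_i^{L_0}=q_i^{-1}q_i^{\ell}$. Let $\mathsf q=\operatorname{diag}(q_i^m)$. The factors $q_i^\ell$ replace $N$ by $N_q=\mathsf qN\mathsf q$, and likewise for $\widetilde N$. The norm of the resulting Gaussian is
$$\det(1-N_q^\dagger N_q)^{-13/2}\,\det(1+\widetilde N_q^\dagger\widetilde N_q)^{1/2}.\tag{A.4}$$
The sign of the timelike metric does not affect it.

Hölder's inequality gives $\operatorname{Tr}(N_q^\dagger N_q)^p\le\operatorname{Tr}\mathsf q^{4p}$ for every integer $p\ge1$, and the same for $\widetilde N_q$. Expanding the logarithms and using $1+x\le(1-x)^{-1}$, we bound (A.4) by $\det(1-\mathsf q^4)^{-7}$. This is (2.5).

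For section 4 we need momenta $-k$ and $k$ on legs $0$ and $n$, with all $q_i=\frac12$. Use a coordinate $z$ in which the punctures are $x_0=\infty$ and $x_1<\dots<x_n$, and define the mapping radii by
$$z=x_i+\rho_iw_i+\cdots,\qquad-1/z=\rho_0w_0+\cdots .\tag{A.5}$$
Put $\mathcal E=-\log(\rho_0\rho_n)$. The momenta multiply $\Omega$ by $e^{-k^2\mathcal E/2}$. They also add a linear term to the matter exponent, with coefficients $k\theta^{(i)}_m/\sqrt m$, where now $\theta=dz/(z-x_n)$.

Remove the discs $|w_0|<\delta$ and $|w_n|<\delta$. The integral of $|\theta|^2$ over the rest of the sphere is $2\pi\mathcal E+4\pi\log(1/\delta)+o(1)$. The unit discs contribute $4\pi\log(1/\delta)+\pi\sum_{i,m>0}|\theta^{(i)}_m|^2/m+o(1)$ to it. Hence
$$\sum_{i,\,m>0}|\theta^{(i)}_m|^2/m\le2\mathcal E .$$
After the stubs act, the vector $\nu$ of linear coefficients satisfies $\|\nu\|^2\le|k|^2\mathcal E/2$.

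For one oscillator with quadratic coefficient $y\ge0$, a linear term multiplies the squared norm by
$$\exp\frac{|\nu|^2\pm y\operatorname{Re}\nu^2}{1-y^2}\le\exp\frac{|\nu|^2}{1-y}.$$
We diagonalize $N_q$ and use $\|N_q\|\le\frac14$. The two effects of the momenta together multiply the norm by at most
$$\exp\big[\mathcal E\big(\tfrac13|k|^2-\tfrac12\operatorname{Re}k^2\big)\big].$$
For $|k^2-2|\le1$ we have $|\arg k^2|\le\pi/6$, so this factor is at most one. The two stubs carrying momentum supply the remaining factor $2^{-\operatorname{Re}k^2}$.

## B Integral over the Strip Lengths

We use the coordinate (A.5) on the upper half plane, with $x_1=0$ and $x_n=1$. The tachyon vertex operator $c$ is a primary of weight $-1$, so the standard form of its amplitude is
$$|J|\prod_edt_e=\frac{dx_2\cdots dx_{n-1}}{\rho_0\rho_1\cdots\rho_n}.\tag{B.1}$$
By the single cover property, the sum in (2.6) is the integral of (B.1) over a subset of the ordered configurations.

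Outside a set of measure zero, the $n-1$ gaps between neighbouring punctures are distinct. Split the cluster $\{x_1,\dots,x_n\}$ at its largest gap, and continue in the same way down to single points.

For a cluster $C$, let $L_C$ be its length and $g_C$ its largest gap. Let $g'_C$ be the gap at which its parent was split. This is also the distance from $C$ to the nearest other puncture. Each gap equals $g_C$ for exactly one cluster.

The $n-2$ clusters other than the single points and the top cluster give coordinates $u_C=\log(g'_C/g_C)>0$. In these coordinates,
$$dx_2\cdots dx_{n-1}=\Big(\prod g\Big)\prod du_C,\tag{B.2}$$
where the first product runs over all gaps. The number of splitting patterns is a Catalan number, and is at most $4^{n-2}$.

We first bound the radii from below. Let $T=\sum_et_e$. In the flat metric of the diagram, the region defined by $|z-x_i|>\delta$ and $|z|<1/\delta$ has area
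$$\pi\Big[T+\sum_{i=0}^n\log(\rho_i/\delta)\Big]+o(1).\tag{B.3}$$
An arc joining two different boundary segments must cross the midlines of the strips. Its length in this metric is therefore at least $\pi$.

For each cluster consider the arcs at Euclidean distance $s$ from the interval it spans, with $g_C/2<s<g'_C/2$. For single points the lower limit is $\delta$. For the top cluster the upper limit is $1/\delta-1$. These families of arcs fill disjoint regions, and each arc joins two different boundary segments.

An arc has Euclidean length $\pi s+L_C$. By the Cauchy–Schwarz inequality, its family fills an area of at least
$$\int\frac{\pi^2\,ds}{\pi s+L_C}=\pi\log\frac{g'_C+\kappa L_C}{g_C+\kappa L_C},\qquad\kappa=\frac2\pi,$$
with the corresponding changes at the two modified limits. Summing over clusters and comparing with (B.3) gives
$$T+\sum_i\log\rho_i\ge\sum_{\rm splits}\log\frac{(g+\kappa L')(g+\kappa L'')}{2\,(g+\kappa L)} .$$
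Here a cluster of length $L=L'+g+L''$ is split at the gap $g$.

The numerator is at least $g(g+\kappa L'+\kappa L'')$. Also, $g+\kappa L\le(1+\kappa)(g+\kappa L'+\kappa L'')$. Therefore
$$\prod_i\rho_i\ge e^{-T}\beta^{-(n-1)}\prod g,\qquad\beta=2+\frac4\pi .\tag{B.4}$$

We next bound the radii from above. The unit disc around each puncture is embedded in the sphere and contains no other puncture. Koebe's quarter theorem [16] gives $\rho_i\le4g'_{\{x_i\}}$ for $i\ge1$. Applied to $1/(x_1-z)$, it gives $\rho_0\le4/(x_n-x_1)\le4/g_{\rm top}$. Every gap occurs as $g'_C$ for exactly two clusters, so
$$\prod_i\rho_i\le4^{n+1}e^{-\sum u_C}\prod g .\tag{B.5}$$

Now put $m=n-2$ and use $T\le m\log4$. By (B.4), the density in the variables $u_C$ is at most $\beta(4\beta)^m$. Combining (B.4) and (B.5) confines these variables to the simplex
$$\sum u_C\le m\log(16\beta)+\log(64\beta)\le4m+5.35 .$$
Since $x^m/m!\le4^me^{x/4}$, this simplex has volume at most $4(4e)^m$.

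Multiplying the density, the volume and the number of splitting patterns gives $4\beta(64e\beta)^m$. As $4\beta<13.1$ and $64e\beta<570$, this is (2.6).

## References

[1] E. Witten, Nucl. Phys. B268 (1986) 253.

[2] A. Sen and B. Zwiebach, hep-th/0007153.

[3] W. Taylor, hep-th/0001201; E. Coletti, I. Sigalov and W. Taylor, hep-th/0306041.

[4] M. Kudrna, T. Masuda, Y. Okawa, M. Schnabl and K. Yoshida, arXiv:1207.3335; M. Kudrna, arXiv:2101.07678.

[5] M. Kudrna and C. Maccaferri, arXiv:1601.04046. Their $\lambda_S$ is $\sqrt2\,a_s$.

[6] B. Zwiebach, hep-th/0008227.

[7] T. Takahashi and S. Tanimoto, hep-th/0202133.

[8] M. Schnabl, hep-th/0701248; M. Kiermaier, Y. Okawa, L. Rastelli and B. Zwiebach, hep-th/0701249.

[9] E. Fuchs, M. Kroyter and R. Potting, arXiv:0704.2222; M. Kiermaier and Y. Okawa, arXiv:0707.4472.

[10] C. Maccaferri, arXiv:1402.3546; C. Maccaferri and M. Schnabl, arXiv:1506.03723.

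[11] T. Erler and C. Maccaferri, arXiv:1406.3021 and arXiv:1909.11675.

[12] P. V. Larocca and C. Maccaferri, arXiv:1702.06489.

[13] M. Schnabl and G. Stettinger, arXiv:2301.13182.

[14] T. Erler and A. H. Fırat, arXiv:2311.17322.

[15] L. Rastelli and B. Zwiebach, hep-th/0006240.

[16] C. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.

[17] A. Belopolsky and B. Zwiebach, hep-th/9409015.

[18] S. Giddings, Nucl. Phys. B278 (1986) 242; S. Giddings, E. Martinec and E. Witten, Phys. Lett. B176 (1986) 362; B. Zwiebach, Commun. Math. Phys. 142 (1991) 193.

[19] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995, sections 3.4 and 3.5.

[20] A. Recknagel and V. Schomerus, hep-th/9811237; A. Sen, hep-th/9902105.
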